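\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\alg}{\mathcal A}
\newcommand{\pattern}{\mathcal P}
\newcommand{\Ccut}{C_{\mathrm{cut}}}
\newcommand{\eps}{\epsilon}

\title{Communication-Oblivious Permutation and Sorting\\ on Many Processors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parallel algorithm is \emph{communication-oblivious} if the lengths of its messages reveal nothing about its input. Dong, Wang, and Yi recently found the leading term of the communication cost of oblivious permutation, sorting, and 0-1 sorting of $n$ items on $p=o(n^{1/3})$ processors in the BSP model. We study all $p\le n^{1-\Omega(1)}$. For balanced permutation and sorting, the cost rises in integer steps as local memory shrinks. With memory $M\ge n/p$, it is $(h\pm o(1))n$ whenever $M^{h-2}\ll p\ll M^{h-1}$, for every fixed $h\ge2$. The upper bound is randomized, is perfectly oblivious, and takes $O(1)$ rounds; the lower bound allows any number of rounds. On the first step, we attain $(2-2/p)n+o(n)$ deterministically with memory $(1+o(1))n/p$ for all $p=o(\sqrt n)$, and this range cannot be extended to any $p=\omega(\sqrt n)$. For 0-1 sorting there are no steps. The optimal cost $\Ccut(p)\,n+o(n)$, where $\Ccut(p)$ is the value of their linear program, is attained deterministically throughout the range, and the number of rounds may grow arbitrarily slowly, instead of as $p\cdot\omega(1)$. We also prove their conjecture that for $p=4$ no fixed number of rounds attains this cost.
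\end{abstract}

\section{Introduction}

When a cluster of trusted execution environments works on encrypted data, the operator of the network still sees who sends how much to whom. Communication-oblivious algorithms close this channel by making the message lengths independent of the data. Their price is extra communication. It is naturally measured in the bulk-synchronous parallel (BSP) model~\cite{bsp}, where each of $p$ processors starts with $m:=n/p$ items and the computation proceeds in rounds.

Dong, Wang, and Yi~\cite{DWY} determined this price, including the leading constant, for three basic problems. Permutation and sorting cost $(2-2/p)n\pm o(n)$ words. Unstable 0-1 sorting costs $\Ccut(p)n\pm o(n)$ words, where $\Ccut(p)\le3/2$ is the optimum of a linear program called the Cut-LP. All three upper bounds assume $p=o(n^{1/3})$. Their sorting algorithm is randomized, and their 0-1 sorting algorithm takes $p\cdot\omega(1)$ rounds.

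This leaves out the usual setting of massively parallel computation, in which a processor holds only $n^{\delta}$ items for a small constant $\delta$. Obliviousness is possible there at a constant-factor overhead~\cite{mpc4mpc}. We ask for the right constant.

\subsection{Our Results}

Table~\ref{tab:results} summarizes the answer when each processor has memory proportional to its share of the input. We write $f\ll g$ for $f=o(g)$.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llllll@{}}
\toprule
Problem & Processors & Cost$/n$ & Rounds & Type & Source\\
\midrule
Permutation & $p\ll n^{1/3}$ & $2-2/p$ & $2$ & det. & \cite{DWY}\\
Sorting & $p\ll n^{1/3}$ & $2-2/p$ & $5$ & rand. & \cite{DWY}\\
Both & $p\ll n^{1/2}$ & $2-2/p$ & $O(1)$ & det. & Thms.~\ref{thm:det-perm}, \ref{thm:det-sort}\\
Both (balanced) & $n^{1-\frac1{h-1}}\ll p\ll n^{1-\frac1h}$ & $h$ & $O(1)$ & rand. & Thm.~\ref{thm:main}\\
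\midrule
0-1 sorting & $p\ll n^{1/3}$ & $\Ccut(p)$ & $p\cdot\omega(1)$ & det. & \cite{DWY}\\
0-1 sorting & $p\le n^{1-\Omega(1)}$ & $\Ccut(p)$ & any $\omega(1)$ & det. & Cor.~\ref{cor:01}\\
\bottomrule
\end{tabular}
\caption{Optimal costs, up to an additive $o(1)$, with load $O(n/p)$. The lower bound in the fourth row assumes memory $O(n/p)$, which any algorithm with this load and $O(1)$ rounds can be taken to have.}
\label{tab:results}
\end{table}

\paragraph{Permutation and sorting.}
Our main result, Theorem~\ref{thm:main}, is a tight trade-off between local memory and communication. Let $p\le n^{1-\Omega(1)}$ and $M\ge m$. For every fixed $h\ge2$, oblivious balanced permutation and sorting with memory $O(M)$ have communication complexity
\[
(h\pm o(1))\,n\qquad\text{whenever}\qquad M^{h-2}\ll p\ll M^{h-1}.
\]
Thus the coefficient is $1+\lceil\log_Mp\rceil$, and each jump is located up to a constant factor in the memory. For $M=m$, the cost is $2n$ below $p=n^{1/2}$, then $3n$ below $p=n^{2/3}$, then $4n$ below $p=n^{3/4}$, and so on. When $\log_Mp\to\infty$ and $m=(\log n)^{\omega(1)}$, it is $(1\pm o(1))n\log_Mp$. The lower bound holds for randomized algorithms with any number of rounds. The algorithms are perfectly oblivious and fail with negligible probability.

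For $p=o(\sqrt n)$ we also remove the randomness. Both problems have deterministic algorithms of cost $(2-2/p)n+o(n)$, and the one for permutation allows unbalanced destinations.

\paragraph{0-1 sorting.}
Here the cost does not jump. For every $p\le n^{1-\Omega(1)}$, a deterministic algorithm attains $\Ccut(p)n+o(n)$ with load $o(m)$, and its number of rounds may tend to infinity as slowly as we please. With polylogarithmically many rounds, the same holds for all $p\le n/\operatorname{polylog}n$. The rounds cannot be bounded in general: for $p=4$, an $R$-round algorithm pays at least $n/(24R)$ more than the optimum, which proves a conjecture in~\cite{DWY}. As a by-product, $\Ccut(p)$ converges to its supremum at a polynomial rate.

These are statements about leading terms. Our constant round counts are larger than the two and five of~\cite{DWY}, and our error terms decay slowly. The deterministic algorithms use fixed tables whose existence is proved probabilistically.

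\subsection{Related Work}

\paragraph{Oblivious parallel algorithms.}
Chan, Chung, Lin, and Shi~\cite{mpc4mpc} make massively parallel algorithms oblivious while preserving rounds and space asymptotically. The sorting algorithms preceding~\cite{DWY}, based on columnsort~\cite{leighton} or on oblivious shuffling~\cite{ngai}, cost $3n$. Random assignment followed by padded messages appears in the Melbourne shuffle~\cite{melbourne} and in bucket oblivious sort~\cite{bucket}, and the stash shuffle~\cite{prochlo} sets overflowing items aside. We use both ideas. Padding alone gives randomized permutation at cost $2n+o(n)$ for $p\ll\sqrt{n/\log n}$, by a Chernoff bound.

\paragraph{Load-balanced and reconfigurable networks.}
Two-hop routing is due to Valiant and Brebner~\cite{VB}, and the $2-2/p$ lower bound in~\cite{DWY} adapts an argument of Keslassy et al.~\cite{keslassy}. Closest to our trade-off is the work of Wilson et al.~\cite{wilson}. In a randomized reconfigurable network, they route with one spraying hop followed by a direct path, and show that this hop count is optimal under a latency constraint. Our routes have the same shape. Our lower bound counts paths by their waiting times, as Amir et al.~\cite{amir} do under a latency constraint; we show that a memory bound alone limits waiting times. Related trade-offs are known for buffers in periodic networks~\cite{mars} and for the depth of rearrangeable networks~\cite{PY}. In our setting the items are indivisible, all coordination is charged, and for sorting the destinations are not known in advance.

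\paragraph{Techniques.}
We also use regular sampling~\cite{regular}, selection by bracketing the target with samples~\cite{FR}, and a short list of seeds as in Newman's theorem~\cite{newman}. Our 0-1 sorting algorithm calls that of~\cite{DWY} on small groups of processors. It treats exceptional processors by peeling an expander, in the spirit of Pippenger's self-routing superconcentrators~\cite{pippenger}.

\section{Preliminaries}

\subsection{Model of Computation}

We use the model of~\cite{DWY}. There are $p\ge2$ processors, each starting with $m=n/p$ items, and $m$ exceeds a large absolute constant. An item and its key fill one word of $O(\log n)$ bits. Items are indivisible, and they are moved rather than duplicated. Messages may also contain auxiliary words, such as copies of keys, and dummies, which are discarded on arrival. Local computation is unrestricted, and tables that depend only on the parameters are part of the program.

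The \emph{pattern} $\pattern$ of an execution lists the length of the message from $i$ to $j\ne i$ in every round, and $C(\pattern)$ is the sum of these lengths. The \emph{cost} $C(\alg)$ of an algorithm is the maximum over inputs of $\mathbb E[C(\pattern)]$. Its \emph{load} is the largest number of words that a processor receives in one round. Its \emph{memory} is the largest number of words that a processor stores between rounds. Load and memory are worst-case over inputs and random choices.

An algorithm is \emph{$\delta$-oblivious} if its pattern distributions on any two inputs with the same permitted leakage are within statistical distance $\delta$. It is \emph{perfectly oblivious} if $\delta=0$. A probability is \emph{negligible} if it is $n^{-\omega(1)}$. Our algorithms pay for all coordination (the \emph{realistic} model). Our lower bounds hold even if an oracle supplies routing decisions for free (the \emph{ideal} model).

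Put $\lambda:=\log_mn$, and let $O^*(\cdot)$ hide a factor $\lambda^{O(1)}$. Thus $\lambda\le\log_2n$ always, and $O^*(\cdot)=O(\cdot)$ when $p\le n^{1-\Omega(1)}$. Throughout, $\eps_0>0$ is a sufficiently small absolute constant.

\subsection{Problems}

In \emph{permutation}, the key of an item is its destination processor. The number $d_j$ of items destined for each $j$ may be leaked, and the problem is \emph{balanced} if all $d_j=m$. In \emph{sorting}, the keys are distinct and can only be compared, and processor $j$ must finish with the items of ranks $(j-1)m+1,\dots,jm$. In \emph{0-1 sorting}, the keys are bits and ties may be broken arbitrarily. The two sorting problems may leak only $n$.

\subsection{General Tools}

Each algorithm below moves almost all items along short routes. The coordination and the remaining items have small volume, so for them we can afford the following standard consequence of sorting networks. Appendix~\ref{app:tools} gives the proof.

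\begin{lemma}[Bookkeeping]\label{lem:tools}
Let $\mu\ge\sqrt m$, and let $a_1,\dots,a_p$ be public quotas with $\sum_ia_i\le p\mu$. Suppose processor $i$ holds at most $a_i$ records of $O(1)$ words each. Each operation below can be performed deterministically in $O^*(1)$ rounds at cost $O^*(p\mu)$. The pattern depends only on $\mu$ and the quotas, and processor $i$ needs load and extra memory $O(\mu+a_i)$.
\begin{enumerate}
\item \emph{Grouping.} Every record has a group name, a key, and a value. It learns its rank by key within its group, and the sum or maximum of the values in its group.
\item \emph{Delivery.} Every record has a destination, and at most $a_j$ records have destination $j$. All records are moved to their destinations.
\end{enumerate}
\end{lemma}

Grouping also provides global sums, global flags, and concurrent lookups. To look up a value, a request joins that value's group with value $-\infty$.

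\begin{lemma}[Regular sampling]\label{lem:sample}
Suppose $k$ processors hold $N$ distinct keys in total, and each samples its keys of local ranks $b,2b,\dots$. There are more than $N/b-k$ samples. The sample of rank $s$ among the samples has rank between $sb$ and $sb+k(b-1)$ among all keys.
\end{lemma}

\begin{proof}
A processor with $s_i$ samples up to a given threshold has between $s_ib$ and $s_ib+b-1$ keys up to that threshold. Sum over the processors.
\end{proof}

Finally, let $Y$ be a sum of independent variables in $[0,b]$ with $\mathbb EY\le\Lambda$. For $0<\eps\le1$, Bernstein's inequality gives
\begin{equation}\label{eq:tail}
\Pr[Y\ge\mathbb EY+\eps\Lambda]\le\exp\bigl(-\eps^2\Lambda/(3b)\bigr).
\end{equation}

\section{Permutation}

\subsection{Lower bound}

A processor with little memory cannot keep many items waiting for a suitable outgoing message. Hence most items have few choices at each hop, and need many hops to reach a typical destination.

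\begin{theorem}[Memory lower bound]\label{thm:lower}
Let $\alg$ be a $\delta$-oblivious algorithm for balanced permutation or sorting, with failure probability at most $\delta'$, memory at most $M$, and any number of rounds. For all integers $k\ge1$ and $A\ge2$,
\[
C(\alg)\ \ge\ \frac{(1-\delta-\delta')(k+1)\,n}{1+(k+1)\eta},
\qquad\text{where}\quad
\eta:=\frac1A+\frac{2(AM)^{k-1}}{p-1}.
\]
\end{theorem}

\begin{proof}
For $s\in[p-1]$, let $X^{(s)}$ be an input in which all items of processor $i$ must go to processor $i+s\pmod p$. These inputs have the same leakage.

Fix a pattern $\pattern$, and call each word position in each message a \emph{slot}. Order the outgoing slots of every processor by round, breaking ties in a fixed way. Suppose an item arrives at $u$ in round $r$ and next leaves in round $r'$. The \emph{delay} of this stopover is the position of its departure slot among the outgoing slots of $u$ in rounds after $r$.

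The delay is at most the number of outgoing slots of $u$ in rounds $r+1,\dots,r'$, and the item is stored at $u$ at the start of each of these rounds. Each slot is therefore counted by at most $M$ stopovers. So in any execution with pattern $\pattern$, the delays sum to at most $MC(\pattern)$, and at most $C(\pattern)/A$ items ever have a delay exceeding $AM$.

Given $\pattern$, a route is determined by its first slot and its sequence of delays. Let $\Gamma(e)$ be the set of endpoints of routes that start with slot $e$, have at most $k$ hops, and have all delays at most $AM$. Then
\[
|\Gamma(e)|\le\sum_{t<k}(AM)^t\le2(AM)^{k-1}.
\]
Let $U(\pattern,s)$ be the number of slots $e$ whose sender $i$ satisfies $i+s\in\Gamma(e)$. In a correct execution on $X^{(s)}$ every item moves, and different items have different first slots. Hence at least $n-C(\pattern)/A-U(\pattern,s)$ items make $k+1$ or more hops, and
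\begin{equation}\label{eq:hops}
(k+1)n\le C(\pattern)+(k+1)\bigl(C(\pattern)/A+U(\pattern,s)\bigr).
\end{equation}

Now draw $\pattern$ from the pattern distribution of $\alg$ on $X^{(1)}$, and draw $s$ uniformly and independently. Then $\mathbb E[U(\pattern,s)\mid\pattern]\le2(AM)^{k-1}C(\pattern)/(p-1)$. For each $s$, we can couple an execution on $X^{(s)}$ with $\pattern$ so that, with probability at least $1-\delta-\delta'$, it is correct and has pattern $\pattern$. Thus \eqref{eq:hops} holds with at least this probability. Its right side is nonnegative and has expectation at most $(1+(k+1)\eta)C(\alg)$.
\end{proof}

\subsection{Deterministic upper bound}

In this subsection, $\eps:=(p/m)^{1/5}=(p^2/n)^{1/5}$, and we assume $\eps\le\eps_0$. Then $\lambda\le2$ and $\eps m\ge m^{4/5}$.

As in~\cite{DWY}, each processor lists its items in order of destination and sprays them over $p$ intermediates. Cyclic spraying may overload a link by about $p$ items, which is the source of the restriction $p=o(n^{1/3})$. We instead choose the assignment from a short public list.

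A \emph{seed} assigns, for each processor, the $m$ positions of its list to intermediates, with at most $\lceil m/p\rceil$ positions going to any one intermediate. Let $x_{ij}$ count the items of $i$ destined for $j$. The matrix $(x_{ij})$ and a seed determine the number $Y_{uj}$ of items for $j$ that are assigned to $u$. Call the seed \emph{good for $j$} if
\begin{equation}\label{eq:good}
\sum_u(Y_{uj}-d_j/p)^+\le\eps^2(d_j+m).
\end{equation}

\begin{lemma}[Seeds]\label{lem:seeds}
There are $p$ seeds such that, for every matrix $(x_{ij})$, at least one of them is good for all $j$.
\end{lemma}

\begin{proof}
Make $\lceil m/p\rceil$ tickets for each intermediate. To form a random seed, draw $m$ tickets without replacement, independently for each processor. Fix the matrix, a destination $j$ with $d_j>0$, and a set $T\subseteq[p]$. Then $\sum_{u\in T}Y_{uj}$ is a sum of independent hypergeometric variables, with $d_j$ draws in total and mean $d_j|T|/p$. Hoeffding's bound applies to such sums~\cite[Theorems 1 and 4]{hoeffding}. So the sum exceeds its mean by $\eps^2(d_j+m)$ with probability at most $e^{-2\eps^4m}=e^{-2p/\eps}$.

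The left side of \eqref{eq:good} is the largest such deviation over all $T$. There are $p2^p\le4^p$ pairs $(j,T)$, so $p$ independent seeds all fail with probability at most $(4e^{-2/\eps})^{p^2}$. The number of matrices is at most $\binom{m+p}{p}^p\le(e(1+\eps^{-5}))^{p^2}$. The product of these two bounds is less than one.
\end{proof}

\begin{lemma}[Two-hop routing]\label{lem:twohop}
Suppose all processors know integers $c_j\ge d_j$ with $\sum_jc_j\le2n$. Then permutation can be solved deterministically in $O(1)$ rounds, with a pattern that depends only on $(c_j)$. The cost is at most $(1-1/p)(n+\sum_jc_j)+O(\eps n)$, and the load and memory are at most $(1+O(\eps))\max_jc_j$.
\end{lemma}

\begin{proof}
The algorithm has four phases.

\emph{Choosing a seed.} Each processor tells each $j$ which interval of its list is destined for $j$. Processor $j$ can now test \eqref{eq:good} for every seed, and it reports the outcome for seed $s$ to processor $s$. Processor $s$ announces whether its seed is good for all $j$, and everyone adopts the first such seed.

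\emph{Closing intermediates.} Processor $j$ sends $e_{uj}:=(Y_{uj}-\lceil c_j/p\rceil)^+$ to each $u$. If $\sum_je_{uj}>\eps m$, then $u$ is \emph{closed}, and every $u$ announces its status. By \eqref{eq:good}, $\sum_{u,j}e_{uj}\le2\eps^2n$, so at most $2\eps p$ intermediates are closed.

\emph{Spray and forward.} Each processor sends the assigned items to the open intermediates and keeps the others. All these messages, including those to closed intermediates, are padded to length $\lceil m/p\rceil$. Each $u$ then forwards to each $j$ as many of the items for $j$ that were sprayed to it as fit in a message padded to length $\lceil c_j/p\rceil$.

\emph{Cleanup.} A processor is left with at most $2\eps p\lceil m/p\rceil\le4\eps m$ items as a source, and at most $\eps m$ as an intermediate. The number of items missing at $j$ is at most
\[
\sum_{u\text{ closed}}Y_{uj}+\sum_{u\text{ open}}e_{uj}
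\le2\eps d_j+\sum_u(Y_{uj}-d_j/p)^+\le3\eps(c_j+m).
\]
Deliver them by Lemma~\ref{lem:tools}, with quotas $\lceil5\eps(c_j+m)\rceil$ and $\mu=O(\eps m)$.

In the first two phases, every pair exchanges a fixed constant number of words, for a total of $O(p^2)=O(\eps^5n)$. The third phase costs at most $(1-1/p)(n+\sum_jc_j)+2p^2$, and the fourth costs $O(\eps n)$. The load and memory bounds follow from the message lengths and from $\max_jc_j\ge m$.
\end{proof}

The counts $d_j$ can be computed and announced in two rounds with $O(p^2)$ words. Taking $c_j=d_j$ gives the following.

\begin{theorem}[Deterministic permutation]\label{thm:det-perm}
If $\eps=(p^2/n)^{1/5}\le\eps_0$, then permutation has a deterministic, perfectly oblivious algorithm with $O(1)$ rounds, cost $(2-2/p)n+O(\eps n)$, and load and memory at most $(1+O(\eps))\max_jd_j$.
\end{theorem}

\subsection{Upper bound for general memory}\label{sec:general}

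\begin{theorem}[Multi-hop permutation]\label{thm:multi}
Let $M\ge m$ be an integer, let $m^{-1/8}\le\eps\le\eps_0$, and put $q:=\lfloor\eps^4M\rfloor$ and $H:=\lceil\log_qp\rceil$. Balanced permutation has a perfectly oblivious algorithm with $O^*(1)$ rounds, load and memory at most $(1+O(\eps))M$, and cost at most $(H+1)n+O^*(\eps n)$. It fails with probability $O^*(p)\exp(-m^{5/8}/7)$, and it reports every failure.
\end{theorem}

Note that $\eps^4m\ge\sqrt m$, so $H=O(\lambda)$. Each item makes one random hop, followed by $H$ hops that narrow down its destination.

\paragraph{Holders.}
Form a tree of intervals with root $[p]$. Split each interval $I$ at depth less than $H$ into $q_I:=\min\{q,|I|\}$ subintervals whose sizes differ by at most one. The intervals at depth $H$ are singletons. The $m|I|$ items destined for $I$ will be stored by the first $k_I:=\lceil m|I|/M\rceil$ processors of $I$, called its \emph{holders}. Their average share is $\Lambda_I:=m|I|/k_I\in[m,M]$. If $k_I\ge2$, then $\Lambda_I\ge M/2$, and otherwise $\Lambda_I=m|I|$. In both cases,
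\begin{equation}\label{eq:children}
q_I\le2\eps^4\Lambda_I.
\end{equation}

\paragraph{Links.}
Let $J$ be a child of $I$. Divide $[0,1)$ into $k_I$ equal intervals, one for each holder of $I$. Divide it also into $k_J$ equal intervals, one for each holder of $J$. If the intervals of $u$ and $v$ overlap in length $\theta_{uv}>0$, then $(u,v)$ is a \emph{link}, with \emph{mean} $\nu_{uv}:=m|J|\theta_{uv}$. The means of the links leaving $u$, over all children, sum to $\Lambda_I$. The means of the links entering $v$ sum to $\Lambda_J$.

Since $k_J\le k_I$, at most $2q_I\le4\eps^4\Lambda_I$ links leave $u$. Since $|I|\le2q|J|$, we have $k_I\le2\eps^4m|J|+1$. So at most $k_I/k_J+2\le5\eps^4\Lambda_J$ links enter $v$.

\paragraph{Algorithm.}
Put $b:=\lceil1/\eps\rceil$.
\begin{enumerate}
\item \emph{Spray.} Each processor divides its items into $\lceil m/b\rceil$ bundles, of public sizes at most $b$. Each bundle independently picks a uniformly random holder of the root. By grouping one record per bundle, the processors test whether every holder would receive at most $(1+\eps)\Lambda_{[p]}$ items. If so, the bundles are sent, with no padding.
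\item \emph{Descend.} Repeat the following for depths $0,\dots,H-1$. An item at a holder $u$ of $I$, destined for the child $J$, independently picks the link $(u,v)$ to a holder of $J$ with probability $k_I\theta_{uv}$. Let $Y_e$ be the number of items that pick link $e$, and call $(Y_e-\lceil\nu_e\rceil)^+$ its \emph{excess}. By grouping one record per link, test whether the total excess is at most $\eps\Lambda_I$ at every sender and at most $\eps\Lambda_J$ at every receiver. Then send as many items as fit over each link $e$, in a message padded to length $\lceil\nu_e\rceil$. Deliver the excess items to their chosen holders by Lemma~\ref{lem:tools}.
\end{enumerate}
A failed test raises a global flag. From then on no item moves, and the rest of the descent is played out with dummies.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
If no test fails, every item reaches the unique holder of its leaf, which is its destination. The spray pattern depends only on the random choices, and all other message lengths are fixed. Hence the algorithm is perfectly oblivious.

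The spray costs at most $n$, and the links at each depth cost at most $(1+4\eps^4)n$. In each call to Lemma~\ref{lem:tools}, a holder of $I$ needs quota $O(\eps\Lambda_I)$, and any other processor needs $O(\eps m)$. We may thus take $\mu=O(\eps m)$, so all calls together cost $O^*(\eps n)$. A holder of $J$ receives at most $(1+5\eps^4)\Lambda_J$ words over its links and ends up with at most $(1+2\eps)\Lambda_J$ items. This gives the resource bounds.

To bound the failure probability, draw the complete route of every item in advance. Different bundles have independent routes. By induction on the depth, an item destined for $I$ is at a uniformly random holder of $I$. Therefore $\mathbb EY_e=\nu_e$.

Fix a holder with share $\Lambda$, and a set $T$ of its outgoing links, or of its incoming links, at one depth. Then $\sum_{e\in T}Y_e$ is a sum over bundles of independent variables in $[0,b]$, with mean at most $\Lambda$. By \eqref{eq:tail}, it exceeds its mean by $\eps\Lambda$ with probability at most $\exp(-\eps^3\Lambda/6)$. The holder's total excess is at most the largest of these deviations, and there are at most $2^{5\eps^4\Lambda}$ sets $T$. So the test at this holder fails with probability at most $\exp(-\eps^3\Lambda/7)\le\exp(-m^{5/8}/7)$. The same bound holds for the spray test, directly by \eqref{eq:tail}. There are $O(Hp)$ tests in all.
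\end{proof}

\section{Sorting}

Theorem~\ref{thm:lower} already covers sorting. For the upper bounds, we must find the destinations at cost $o(n)$.

\subsection{Deterministic algorithm}

\begin{theorem}[Deterministic sorting]\label{thm:det-sort}
If $\eps=(p^2/n)^{1/5}\le\eps_0$, then sorting has a deterministic, perfectly oblivious algorithm with $O(1)$ rounds, cost $(2-2/p)n+O(\eps n)$, and load and memory at most $(1+O(\eps))m$.
\end{theorem}

\begin{proof}
Put $b:=\lfloor\eps^{-4}\rfloor$, so that $pb\le\eps m$. Each processor samples every $b$-th key of its sorted list. Using Lemma~\ref{lem:tools} with $\mu=O(\eps m)$, rank the samples, and let every processor look up the samples of ranks $\lfloor jm/b\rfloor$ for $j\in[p-1]$. By Lemma~\ref{lem:sample}, these pivots exist, and the true rank of the $j$-th pivot is within $\eps m$ of $jm$.

The pivots define $p$ buckets of size at most $c_j:=\lceil(1+2\eps)m\rceil$. Route bucket $j$ to processor $j$ by Lemma~\ref{lem:twohop}. The processors then exchange their bucket sizes, which gives the exact rank of every item. Each processor has at most $2\eps m$ misplaced items and lacks at most $2\eps m$ items, so one delivery with quotas $O(\eps m)$ completes the sort. Every step has a fixed pattern. Apart from the routing, the total cost is $O(\eps n)$.
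\end{proof}

\subsection{Algorithm for general memory}

With many processors, the pivots cannot all be sent to everyone. They must also be very accurate, since otherwise rebalancing would cost one more hop for most items. We therefore compute exact pivots, one depth at a time.

\begin{theorem}[Multi-hop sorting]\label{thm:multi-sort}
Theorem~\ref{thm:multi} also holds for sorting.
\end{theorem}

\begin{proof}
Run the algorithm of Section~\ref{sec:general}, with the destination of an item defined by its rank. The spray does not use destinations. To descend from $I$, its $k:=k_I$ holders need only the keys that separate the children of $I$. These keys have $q_I-1$ public ranks $r$ among the $m|I|$ items stored by the holders. We find them as follows, for all intervals of one depth in parallel.

\emph{Windows.} Each holder samples every $b$-th key, where $b=\lceil1/\eps\rceil$, and the samples of $I$ are ranked. For each $r$, every holder looks up the sample $\alpha_r$ of rank $\lfloor r/b\rfloor-k$ and the sample $\beta_r$ of rank $\lceil r/b\rceil$. If there is no such sample, we take $\alpha_r=-\infty$ or $\beta_r=+\infty$, respectively. By Lemma~\ref{lem:sample}, the window $(\alpha_r,\beta_r]$ contains the key of rank $r$. It contains only keys whose ranks are within $(k+1)b\le2kb$ of $r$.

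\emph{Selection.} Call a key a \emph{candidate} if it lies in some window. Test whether each holder has at most $2\eps\Lambda_I$ candidates, and handle failure as before. Rank copies of the candidates of $I$. For each $r$, compute by a grouped sum the number $n_r$ of non-candidates that are at most $\alpha_r$. The key of rank $r$ is the candidate of rank $r-n_r$, and every holder looks it up.

By \eqref{eq:children}, each of these $O(1)$ operations needs quota $O(\eps\Lambda_I)$ per holder. Their pattern is fixed, and their cost is $O^*(\eps n)$.

It remains to analyze the new test. Let $W_I$ be the set of items destined for $I$ whose rank in $I$ is within $2kb$ of some $r$. This set contains all candidates, is determined by the input alone, and has size at most $5q_Ikb$. The expected number of its items at a given holder is at most $5q_Ib\le20\eps^3\Lambda_I\le\eps\Lambda_I$. By \eqref{eq:tail}, the test fails at that holder with probability at most $\exp(-\eps^3\Lambda_I/6)$. Since the pivots are exact, the rest of the analysis is unchanged.
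\end{proof}

\subsection{Tight bounds}

\begin{theorem}[Memory--communication trade-off]\label{thm:main}
Let $M\ge m$ be an integer, and suppose one of the following holds as $n\to\infty$.
\begin{enumerate}
\item $p\le n^{1-\Omega(1)}$, and $M^{h-2}\ll p\ll M^{h-1}$ for a fixed integer $h\ge2$.
\item $m=(\log n)^{\omega(1)}$, and $h:=\log_Mp\to\infty$.
\end{enumerate}
Then balanced permutation and sorting have perfectly oblivious algorithms with negligible failure probability, $O^*(1)$ rounds, load and memory at most $(1+o(1))M$, and cost at most $(1+o(1))hn$. Conversely, every algorithm with memory $O(M)$ whose failure and non-oblivious probabilities are $o(1)$ has cost at least $(1-o(1))hn$, regardless of its number of rounds.
\end{theorem}

\begin{proof}
For the upper bound, apply Theorems~\ref{thm:multi} and~\ref{thm:multi-sort}. In the first case, let $\eps\to0$ slowly enough that $\eps\ge m^{-1/8}$ and $p\le\lfloor\eps^4M\rfloor^{h-1}$. Then $H\le h-1$. In the second case, take $\eps=(\log n)^{-c}$ for a large constant $c$. Then $O^*(\eps)=o(1)$ and $H=(1+o(1))h$.

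For the lower bound, apply Theorem~\ref{thm:lower} with memory $M'=O(M)$, $M'\ge M$. In the first case, take $k=h-1$, and let $A\to\infty$ slowly enough that $(AM')^{h-2}=o(p)$. In the second case, take $A=\lceil\log_2n\rceil^2$, and let $k$ be the largest integer with $(AM')^{k-1}\le(p-1)/A$. Then $k=(1-o(1))h=O(\log n)$ and $\eta\le3/A$. In both cases, $(k+1)\eta=o(1)$.
\end{proof}

Taking $k=2$ in Theorem~\ref{thm:lower} shows that for every $p=\omega(\sqrt n)$, memory $O(m)$ forces cost at least $(3-o(1))n$. So $\sqrt n$ is the true threshold for Theorems~\ref{thm:det-perm} and~\ref{thm:det-sort}.

\section{0-1 Sorting}

\subsection{The Cut-LP}

For $z\in\{0,1\}^p$ and $U\subseteq[p]$, let $b_z(U):=\sum_{i\in U}z_i-|U\cap[\|z\|_1]|$. This is the surplus of zeros in $U$, in units of $m$, when $z$ indicates the processors that start with zeros. The value $\Ccut(p)$ is the minimum of $p^{-1}\sum_{i,j}w_{ij}$ over all $w\ge0$ such that
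\[
\sum_{i\in U,\,j\notin U}w_{ij}\ge|b_z(U)|\qquad\text{for all $U$ and $z$.}
\]

\begin{theorem}[{Dong, Wang, and Yi~\cite[Section 5]{DWY}}]\label{thm:DWY}
For every $p\ge2$, we have $\Ccut(p)\le3/2$. Deterministic oblivious 0-1 sorting costs at least $\Ccut(p)n$. Randomized algorithms with negligible failure and non-oblivious probabilities cost at least $\Ccut(p)n-o(n)$. For every integer $R\ge p+2$, there is a deterministic, perfectly oblivious algorithm with $R+2$ rounds, cost at most $\bigl(\Ccut(p)+\frac{2p}{R-2}\bigr)n+O(Rp^2)$, and load $O(n/R+Rp)$.
\end{theorem}

We will run this algorithm on groups of only $g$ processors. The next lemma shows that doing so loses almost nothing. For $2\le g\le p$, put $N:=\lfloor p/g\rfloor$. Divide the first $gN$ processors into $g$ \emph{rows} of $N$ consecutive processors each. The remaining processors, fewer than $g$, are \emph{spare}.

\begin{lemma}[Contraction]\label{lem:contract}
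$\Ccut(g)\le(1+1/N)\,\Ccut(p)$.
\end{lemma}

\begin{proof}
Let $B_a$ be row $a$, with the spare processors added to $B_g$. Given an optimal $w$ for $p$, put $w'_{aa'}:=N^{-1}\sum_{i\in B_a,\,j\in B_{a'}}w_{ij}$. Given $y\in\{0,1\}^g$, let $z$ equal $y_a$ on row $a$ and $0$ on the spare processors. Then $b_z(\bigcup_{a\in U}B_a)=Nb_y(U)$ for every $U\subseteq[g]$, so $w'$ is feasible for $g$. Its objective value is $p\,\Ccut(p)/(gN)$.
\end{proof}

\subsection{Upper bound}

\begin{theorem}[0-1 sorting upper bound]\label{thm:01}
Let $g$ be an integer with $\eps:=g^{-1/5}\le\eps_0$, and suppose $m\ge g^{20}$. Then 0-1 sorting has a deterministic, perfectly oblivious algorithm with $O^*(g^5)$ rounds, load at most $\eps m$, and cost at most $(\Ccut(p)+O^*(\eps))n$. If $p\ge g^4$, the cost is also at most $(\Ccut(g)+O^*(\eps))n$.
\end{theorem}

It suffices to achieve load $O(m)$, because a round with a fixed pattern can be split into $O(1/\eps)$ rounds of load at most $\eps m$. If $p<g^4$, apply Theorem~\ref{thm:DWY} with $R=\lceil p/\eps\rceil+2$. From now on, assume $p\ge g^4$, and put $Q:=\lfloor\sqrt m\rfloor$. Then $N\ge g^3$ and $Q\ge g^{10}$.

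A \emph{column} consists of one processor from each row. We will divide every processor into $Q$ parts and place each part in a column. After a few swaps, every column will have exactly the number of zeros that it needs, and the columns can be sorted separately. The difficulty is to keep the number of swaps small \emph{at each processor}, since quotas are public. Appendix~\ref{app:design} constructs suitable columns.

\begin{lemma}[Column design]\label{lem:design}
There are $Q$ partitions of the $gN$ row processors into columns with the following properties. Columns of different partitions are counted separately.
\begin{enumerate}
\item For every $y\in\{0,1/g,\dots,1\}^{gN}$, at most $p/\sqrt Q$ processors lie in more than $\eps Q$ columns $c$ with $\bigl|\sum_{v\in c}y_v-N^{-1}\sum_vy_v\bigr|>\eps^2g$.
\item For every set $V$ of at most $p/\sqrt Q$ row processors, at most $|V|/\sqrt Q$ members of $V$ lie in more than $\eps Q$ columns that contain another member of $V$.
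\end{enumerate}
\end{lemma}

\subsubsection{Algorithm}

\paragraph{Making both keys frequent.}
Put $B:=\lceil\eps p\rceil$, and count the zeros. If there are fewer than $Bm$, temporarily relabel all items on the first $B$ processors as zeros. If there are fewer than $Bm$ ones, relabel all items on the last $B$ processors as ones. We sort by the new labels. At the very end, we always sort the first $2B$ processors, and separately the last $2B$, by the original keys. This repairs the effect of any relabeling. By Lemma~\ref{lem:tools}, with quota $m$ on these processors, it costs $O^*(\eps n)$.

From here on, ``zero'' and ``one'' refer to labels. The number $Z$ of zeros satisfies $\eps n\le Z\le(1-\eps)n$, so the spare processors must finish with ones only.

\paragraph{Forming columns.}
Fix public sizes $m_1,\dots,m_Q\in\{\lfloor m/Q\rfloor,\lceil m/Q\rceil\}$ with sum $m$. Let $z_v$ be the fraction of zeros at the row processor $v$. It divides its items into parts of these sizes, so that the number of zeros in part $s$ is within one of $z_vm_s$. Knowing $Z$, it also divides its final number of zeros among its parts, in any fixed way.

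A column $c$ of partition $s$ owns part $s$ of each of its members. Let $Z_c$ and $T_c$ be its current and final numbers of zeros. Call $c$ \emph{heavy} if $|Z_c-T_c|>2\eps^2gm_s$, and \emph{light} otherwise. The member of $c$ in the first row coordinates the column.

\paragraph{Assigning levels.}
Let $V_1$ be the set of processors that lie in more than $\eps Q$ heavy columns. Let $V_{\ell+1}$ be the set of members of $V_\ell$ that lie in more than $\eps Q$ columns containing another member of $V_\ell$. Compute these sets for $\ell\le\lfloor2\log_Qp\rfloor+1$. The \emph{level} of $v$ is the largest $\ell$ with $v\in V_\ell$, or $0$ if there is none. Each heavy column \emph{protects} one member of maximum level.

\paragraph{Swapping.}
Each column marks $Z_c-T_c$ zeros if $Z_c>T_c$, and $T_c-Z_c$ ones otherwise. A light column marks at most $\lceil4\eps m_s\rceil$ items in each part. A heavy column marks nothing in the part of its protected member. The spare processors mark all their zeros. Using Lemma~\ref{lem:tools}, rank the marked zeros and the marked ones, and exchange the places of each pair of equal rank.

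\paragraph{Sorting the columns.}
Run the algorithm of Theorem~\ref{thm:DWY} in all columns in parallel. Each run has $g$ processors, $gm_s$ items, and $R=\lceil g/\eps\rceil+2$. To convey the labels, each message lists its zeros first and has a two-word header giving its numbers of zeros and ones.

\subsubsection{Analysis}

\begin{lemma}[Few swaps]\label{lem:swaps}
The required marks exist, and equally many zeros and ones are marked. Every row processor marks $O(\eps m)$ items.
\end{lemma}

\begin{proof}
In the sorted output, at most one row contains both labels. Hence $T_c/m_s$ is within one of $Z/(mN)$. Since $g\le p/N\le g+1$, it follows that
\begin{equation}\label{eq:target}
\min\{T_c,\ gm_s-T_c\}\ge(\eps g-2)m_s\ge\eps gm_s/2\ge m_s.
\end{equation}
Suppose $Z_c>T_c$; the other case is symmetric. If $c$ is light, then $Z_c-T_c\le4\eps Z_c$ by \eqref{eq:target}, so proportional marking works. If $c$ is heavy, its unprotected parts contain at least $Z_c-m_s\ge Z_c-T_c$ zeros. The marked zeros outnumber the marked ones by the current total of zeros minus the final total, which is $0$.

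Let $y_v$ be $z_v$ rounded down to a multiple of $1/g$. Then
\[
\Bigl|Z_c/m_s-\sum_{v\in c}y_v\Bigr|\le2
\qquad\text{and}\qquad
\Bigl|T_c/m_s-N^{-1}\sum_vy_v\Bigr|\le3.
\]
In the second inequality, the mixed row, the spare processors, and the rounding each contribute at most one. As $\eps^2g\ge5$, every heavy column satisfies the inequality in the first property of Lemma~\ref{lem:design}. Thus $|V_1|\le p/\sqrt Q$. By the second property, $|V_\ell|\le p/Q^{\ell/2}$, so the last computed set is empty.

A processor of level $0$ lies in at most $\eps Q$ heavy columns. Now let $v$ have level $\ell\ge1$. If $v$ is unprotected in a heavy column, that column contains another member of $V_\ell$. Since $v\notin V_{\ell+1}$, there are at most $\eps Q$ such columns. In either case, $v$ marks at most $\eps Q\lceil m/Q\rceil$ items in heavy columns, and at most $\sum_s\lceil4\eps m_s\rceil$ in light ones. Both quantities are $O(\eps m)$.
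\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:01}]
After the swaps, column $c$ has exactly $T_c$ zeros and the spare processors have none. The members of $c$ lie in different rows. So the prescribed final contents of its parts are in sorted order, and sorting the column produces exactly these contents. The algorithm is therefore correct.

Levels and marks are computed by $O(\lambda)$ fixed-length exchanges between the coordinators and the members. Each exchange has cost $O(pQ)=O(\eps n)$ and load $O(gQ)=O(\eps m)$. By Lemma~\ref{lem:swaps}, the swaps need quota $O(\eps m)$ on row processors and $m$ on spare ones, so they cost $O^*(\eps n)$.

Sorting one column costs at most $(\Ccut(g)+2\eps)gm_s+O(g^3/\eps)$, including headers, and has load $O(\eps m_s)$. As $m_s\ge g^{10}$, all columns together cost at most $(\Ccut(g)+O(\eps))n$, with load $O(\eps m)$. Lemma~\ref{lem:contract} lets us replace $\Ccut(g)$ by $\Ccut(p)$. All patterns are fixed, and the number of rounds before splitting is $O^*(g/\eps)$.
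\end{proof}

\subsection{Tight bounds and the limiting coefficient}

\begin{corollary}\label{cor:01}
If $p\le n^{1-\Omega(1)}$ and $R=R(n)\to\infty$, then 0-1 sorting has a deterministic, perfectly oblivious algorithm with at most $R$ rounds, load $o(m)$, and the optimal cost $\Ccut(p)n+o(n)$. For an absolute constant $c$, the same load and cost are achieved in $(\log n)^{O(1)}$ rounds for all $p\le n/\log^cn$.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:01}, let $g\to\infty$ sufficiently slowly for the first statement. For the second, take $g=\lceil\log^{c'}n\rceil$ with $c'$ large enough that $O^*(\eps)=o(1)$. The matching lower bound is in Theorem~\ref{thm:DWY}.
\end{proof}

\begin{corollary}\label{cor:limit}
The limit $C_\infty:=\lim_{p\to\infty}\Ccut(p)$ exists, and $0\le C_\infty-\Ccut(g)=O(g^{-1/5})$ for all $g\ge2$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:contract} gives $\liminf_p\Ccut(p)\ge\Ccut(g)$ for every $g$. So the limit exists and equals the supremum. For large $g$ and $p\ge g^4$, choose $m\ge\max\{p,g^{20}\}$, so that $\lambda\le2$. Comparing Theorem~\ref{thm:01} with the lower bound in Theorem~\ref{thm:DWY} gives $\Ccut(p)\le\Ccut(g)+O(g^{-1/5})$.
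\end{proof}

In particular, the value of $\Ccut(11)$ certified in~\cite[Table 1]{DWY} gives $C_\infty>1.343$. Hence the asymptotic lower bound $4/3$ proved there is not tight.

\subsection{A bounded number of rounds is not enough}

Dong, Wang, and Yi show that $\Ccut(4)=1$. They conjecture that no finite number of rounds attains this value, even with divisible items.

\begin{theorem}[Round lower bound]\label{thm:rounds}
For $p=4$, every fixed $R$-round pattern that supports 0-1 sorting of all inputs has cost at least $(1+1/(24R))n$. This holds even if items are divisible.
\end{theorem}

\begin{proof}
Measure lengths in units of $m$. Let $x_{ij}(r)$ be the total length sent from $i$ to $j$ in rounds $1,\dots,r$, and write $\sum_{i\ne j}x_{ij}(R)=4+\eta$. Call an arc \emph{crossing} if it joins the sides $\{1,2\}$ and $\{3,4\}$. Consider the input with ones on the first side and zeros on the second. It shows that the eight crossing arcs have total length at least $4$, and that every processor receives at least $1$. So the other arcs have total length at most $\eta$, and every processor receives at most $1+\eta$.

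Fix a crossing arc $i\to j$, and let $i'$ and $j'$ be the other processors on the sides of $i$ and $j$. Call a key \emph{wanted} if it is $0$ and $j\le2$, or if it is $1$ and $j\ge3$. Consider the input in which $i'$ and $j'$ hold only wanted items, while $i$ and $j$ hold none. Processor $j$ must finish with one unit of wanted items. Hence all but $\eta$ of its incoming length carries wanted items, and it sends out at most $\eta$ of them.

So by round $r$, processor $i$ sends at least $x_{ij}(r)-\eta$ wanted items to $j$. It must have received them by round $r-1$. At most $\eta$ came from $i'$, and at most $\eta$ came from $j$. Therefore
\[
x_{ij}(r)\le x_{j'i}(r-1)+3\eta.
\]
The arc $j'\to i$ is also crossing. By induction on $r$, every crossing arc has total length at most $3\eta R$. Thus $4\le24\eta R$, and the cost $(1+\eta/4)n$ is at least $(1+1/(24R))n$.
\end{proof}

Together with Theorem~\ref{thm:DWY}, this shows that for $p=4$ and $n\to\infty$, the best $R$-round coefficient is $1+\Theta(1/R)$. In particular, the hypothesis $R\to\infty$ in Corollary~\ref{cor:01} cannot be dropped.

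\section{Conclusion}

With local memory $M$, oblivious balanced permutation and sorting take $1+\lceil\log_Mp\rceil$ hops per item, away from the transitions between consecutive values. The cost of 0-1 sorting remains $\Ccut(p)n+o(n)$ for all $p\le n/\operatorname{polylog}n$. We leave three questions open. We do not know whether the coefficients $h\ge3$ can be attained deterministically. At a transition $p=\Theta(M^{h-1})$, our bounds only place the coefficient between $h$ and $h+1$. Finally, although $C_\infty$ can be approximated to any accuracy by finite linear programs, we have no closed form for it.

\appendix

\section{Proof of the Bookkeeping Lemma}\label{app:tools}

Round $\mu$ up to an integer. Processor $i$ pads its records to $a_i$ positions, and one fixed round spreads all positions into an array with at most $\mu$ positions per processor. Results are returned by reversing this round.

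\paragraph{Sorting the array.}
Pad the array to a length $N<2p\mu$ that is a power of two. Leighton's columnsort~\cite{leighton} sorts $N=rs$ records whenever $s\mid r$ and $r\ge2(s-1)^2$. It uses four layers of disjoint $r$-input sorters, joined by fixed wiring. For $N\ge2^{12}$, the least power of two $r$ with $r^3\ge2N^2$ meets these conditions and satisfies $r\le N^{3/4}$.

Replace the sorters recursively until each has at most $\mu$ inputs. Since $\log_\mu N\le2\lambda$, the recursion has depth $O(\log(2\lambda))$, so the network has $O^*(1)$ layers. Assign the sorters of each layer to processors, with at most $3\mu$ inputs per processor. Each layer then takes one fixed round of load $O(\mu)$.

\paragraph{Grouping.}
Sort by group name and key, breaking ties by original position. Ranks, sums, and maxima within groups are obtained by segmented prefix computations in both directions. These take $O(\lambda)$ fixed rounds of load $O(\mu)$, on a $\mu$-ary tree over the processors. Finally, sort back by original position.

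\paragraph{Delivery.}
Add $a_j$ filler records for each destination $j$, which at most doubles the array. Group by destination, ranking real records before fillers. For each $j$, keep the records of rank at most $a_j$; they include all real records for $j$. Sort by destination, placing the discarded fillers last. The $a_j$ records for $j$ now occupy public positions, and one fixed round sends them to $j$.\qed

\section{Proof of the Column Design Lemma}\label{app:design}

Recall that $\eps=g^{-1/5}$, $N\ge g^3$, $Q\ge g^{10}$, and $gN\le p\le2gN$. Choose the $Q$ partitions independently, each by permuting every row uniformly at random.

Fix $t\le N/(2g)$ processors in one row, and expose their $tQ$ columns one at a time. Given the earlier columns, any particular choice for the next one has probability at most $(N-t)^{-(g-1)}\le2N^{-(g-1)}$. Suppose that a uniformly random column through any one of these processors is ``bad'' with probability at most $\rho\le\eps/(2e)$. Then each exposed column is bad with conditional probability at most $2\rho$, and so
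\begin{equation}\label{eq:design}
\Pr[\text{more than $\eps tQ$ of the $tQ$ columns are bad}]
\le\binom{tQ}{\lceil\eps tQ\rceil}(2\rho)^{\lceil\eps tQ\rceil}
\le\Bigl(\frac{2e\rho}{\eps}\Bigr)^{\eps tQ}.
\end{equation}

\paragraph{First property.}
Fix $y$, and call a column bad if it satisfies the inequality in the property. Fixing one member of a random column changes its expected sum by at most one. By Hoeffding's inequality, the column is bad with probability at most
\[
2\exp\bigl(-2(\eps^2g-1)^2/g\bigr)\le2e^{-1/\eps}\le\eps/(4e).
\]
If the property fails for $y$, then some row contains $t:=\lceil N/\sqrt Q\rceil\le N/(2g)$ violating processors. For a fixed set of $t$ processors, \eqref{eq:design} bounds the probability of this event by $2^{-\eps N\sqrt Q}\le2^{-3g^2N}$. There are at most $(g+1)^{gN}\cdot g2^N\le2^{2g^2N}$ choices of $y$ and of the set. So the first property fails with probability less than $1/2$.

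\paragraph{Second property.}
Fix $V$ of size $v$, where $1\le v\le p/\sqrt Q$. Call a column through a given member of $V$ bad if it contains another member. We may take $\rho:=v/N\le2g^{-4}$, and then $2e\rho/\eps\le\sqrt\rho$.

If the property fails for $V$, then some row contains $t:=\lceil v/(g\sqrt Q)\rceil\le N/(2g)$ violating members. Since $\eps tQ\ge\eps v\sqrt Q/g\ge6v$, \eqref{eq:design} bounds the probability of this event by $\rho^{3v}$ for each fixed set of $t$ members. The number of choices of $V$ and of this set is at most
\[
\binom{gN}{v}2^v\le(2eg/\rho)^v\le\rho^{-2v}.
\]
So the second property fails with probability at most $\sum_{v\ge1}(2g^{-4})^v<1/2$. Hence some choice of partitions has both properties.\qed

\end{document}
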